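\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\Pc}{{\mathscr P}}
\newcommand{\Sc}{{\mathscr S}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\n}{{\mathfrak n}}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}

\title{Nilpotent coverings of Stein manifolds and the Oka property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A finitely generated nilpotent group is the group of a Galois covering of an $n$-dimensional Stein manifold with no nonconstant bounded plurisubharmonic functions on the covering space if and only if its Hirsch length is at most $2n$.  This extends to all dimensions, for nilpotent groups, the classification of recurrent coverings of Riemann surfaces.  It follows that a finitely generated linear or elementary amenable subquotient of the fundamental group of an $n$-dimensional Stein Oka manifold is virtually nilpotent of Hirsch length at most $2n$.
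\end{abstract}

\maketitle

\section{Introduction}

\noindent
Gromov asked which homotopy types are carried by manifolds that satisfy the Oka principle (\cite{Gromov}, Sec.\ 0.7.B$''$).  We study the restriction that the Oka property places on the fundamental group of a Stein manifold.  Call a connected complex manifold {\it parabolic} if every bounded plurisubharmonic function on it is constant.  Say that a group $\Gamma$ {\it occurs in dimension} $n\geq 1$ if there is a Galois covering $Y\to X$ with group $\Gamma$, where $X$ is an $n$-dimensional Stein manifold and $Y$ is parabolic.  Our main result is that a finitely generated nilpotent group occurs in dimension $n$ if and only if its Hirsch length, the number of infinite factors in a series with cyclic factors, is at most $2n$.  After preparations in Sec.\ 2, we prove necessity in Sec.\ 3 and sufficiency in Sec.\ 4.  In Sec.\ 5 we pass to other groups and to Oka manifolds.  First we recall some background.

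L\'arusson proved that the homotopy type of an Oka manifold $X$ can be computed from holomorphic maps of affine spaces into $X$ \cite{Larusson}.  In particular, every path in $X$ is homotopic, with fixed endpoints, to the restriction of an entire curve.  So any two points of a connected covering space of $X$ lie on an entire curve, and the covering space is parabolic.  The fundamental group of a connected $n$-dimensional Stein Oka manifold therefore occurs in dimension $n$.

Without the Stein condition there is no restriction: Guo, Kusabake, and Wang have shown that every countable finite-dimensional CW-complex is homotopy equivalent to an Oka manifold, and that every countable group is the fundamental group of an Oka domain in $\C^5$ \cite{GKW}.  They leave the Stein case open.  It had been raised for the homotopy types of open Riemann surfaces by Ritter \cite{Ritter}.

By a theorem of Varopoulos, a Galois covering space of a compact Riemann surface is parabolic if and only if its group is virtually $\Z^r$ with $r\leq 2$, that is, has at most quadratic growth (see \cite{VSC} and \cite{LS}).  In higher dimensions, Lin proved that nilpotent coverings of parabolic manifolds have no nonconstant bounded holomorphic functions, whatever the size of the group (see \cite{LZ}).  Bounded plurisubharmonic functions do detect the size.  One might expect the condition to be growth of degree at most $2n$, but it is not: the group $\Z^{2n-1}\rtimes\Z$ given by a unipotent Jordan block occurs in dimension $n$ and has growth of degree $2n^2-n+1$.

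The proof of necessity uses the capacity of Bedford and Taylor and, in the spirit of \cite{Gromov81}, a Lie group obtained as a limit of rescalings of $\Gamma$.  The rescalings are anisotropic and are chosen to minimise a ratio of capacity to weighted volume.  The main difficulty is absent for abelian groups.  Plurisubharmonic functions might become constant in the limit along a subgroup that is not normal.  We exclude this by giving the deeper layers of the group much greater weight.

Two questions remain open.  We do not know whether a group of intermediate growth can occur, and we do not claim that the bound $2n$ is attained by Oka manifolds.

\section{Capacities on covering spaces}

\noindent
Let $\pi:Y\to X$ be a connected Galois covering of an $n$-dimensional Stein manifold, with group $\Gamma$.  Then $Y$ is Stein.  Fix a coordinate ball of radius 4 in $Y$ on which $\pi$ is injective, and let $U$ be the concentric closed unit ball.  We call the sets $\gamma U$, $\gamma\in\Gamma$, {\it cells} and give them Lebesgue measure.  Let $\rho$ be a smooth strictly plurisubharmonic exhaustion of $X$, and let $D=\{\rho\circ\pi<b\}$, with $b$ so large that $D$ contains the coordinate ball.  We denote by $\Pc(D)$ the set of bounded functions $g:D\to[0,\infty)$ such that $-g$ is plurisubharmonic.  It is a $\Gamma$-invariant convex cone, closed under taking minima.

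Let $\Omega$ run through the smoothly bounded strictly pseudoconvex open sets $\Omega\Subset D$.  They form a directed family exhausting $D$.  For $E\subset\Omega$ compact, $\capa(E,\Omega)$ is the supremum of $\int_E(dd^cv)^n$ over plurisubharmonic $v:\Omega\to[-1,0]$.  It decreases as $\Omega$ grows, and we set
$$\capa(E)=\inf_\Omega\,\capa(E,\Omega).$$
This set function is monotone, subadditive, and $\Gamma$-invariant.  For $A\subset\Gamma$ finite, we write $\capa(A)$ for $\capa(AU)$.

We use the following standard facts \cite{BT1,Bedford}.  The regularised relative extremal function $u=u^*_{E,\Omega}:\Omega\to[-1,0]$ tends to $0$ at $\partial\Omega$, equals $-1$ almost everywhere on $E$ (everywhere if $E$ is a finite union of cells), and has total Monge--Amp\`ere mass $\capa(E,\Omega)$.  If $v:\Omega\to[-1,0]$ is plurisubharmonic and $t>0$, then $\{u<-t\}\subset\{u<tv\}$, so by the comparison principle,
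\begin{equation}\label{comparison}
\int_{\{u<-t\}}(dd^cv)^n\leq t^{-n}\capa(E,\Omega).
\end{equation}
As $\Omega$ grows, $-u^*_{AU,\Omega}$ increases to a function $g_A\in\Pc(D)$.  It is the least element of $\Pc(D)$ that is at least 1 on $AU$.

Part (d) of the next lemma is the source of the number $2n$.

\begin{lemma}\label{capacity}
Let $A\subset\Gamma$ be finite.  Below, $C$ depends only on $n$.
\begin{enumerate}
\item[(a)] $\capa(A)\geq\kappa\,\#A$, where $\kappa>0$ depends on $D$ but not on $A$.
\item[(b)] If a compact set $E\subset AU$ contains at least half the measure of each cell in $AU$, then $\capa(A)\leq C\capa(E)$.
\item[(c)] If a finite convex combination of translates of $g_A$ is greater than $t>0$ on a compact set $E$, then $\capa(E)\leq(2/t)^{n+1}\capa(A)$.
\item[(d)] Let $\Phi:D\to[0,1]^m$ have components in $\Pc(D)$.  Let $0<\lambda\leq1$, let $a_1,\dots,a_N\in[0,1]^m$ have mutual distances at least $3\lambda$, and let $E_i\subset\{|\Phi-a_i|<\lambda\}$ be compact.  Then
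$$\sum\capa(E_i)\leq C(m/\lambda^2)^n\capa\Big(\bigcup E_i\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use $\rho\circ\pi$, normalised to take $D$ into $[-1,0]$, as $v$.

(b) For large $\Omega$, the sub-mean-value inequality on balls of radius 2 gives $u^*_{E,\Omega}\leq-2^{-2n-1}$ on $AU$.  Apply (\ref{comparison}).

(c) Let the combination be $\sum p_ig_{\gamma_iA}$ and write $u_i=u^*_{\gamma_iAU,\Omega}$.  By semicontinuity, $\sum p_iu_i<-t$ on $E$ for large $\Omega$.  Let $\mu$ be the restriction of $(dd^cv)^n$ to $E$, with $v$ as above.  By (\ref{comparison}),
$$t\mu(E)\leq\sum p_i\int-u_i\,d\mu\leq\tfrac t2\mu(E)+(2/t)^n\max_i\capa(\gamma_iAU,\Omega).$$
Take the supremum over $v$ and let $\Omega$ grow.

(d) Let $\mathbf 1=(1,\dots,1)$.  The function $|\Phi-\mathbf 1|^2-|\Phi-a_i|^2$ is plurisubharmonic, since it differs by a constant from $2\langle\Phi,a_i-\mathbf 1\rangle$.  Given plurisubharmonic $v_i:\Omega\to[-1,0]$, put
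$$w_i=v_i+\lambda^{-2}\big(|\Phi-\mathbf 1|^2-|\Phi-a_i|^2\big),\qquad w=\max_i w_i.$$
Then $|w|\leq 2m/\lambda^2$.  On $E_i$ we have $w_i>w_l$ for all $l\neq i$.  By the locality of the Monge--Amp\`ere operator in the plurifine topology \cite{BT2}, $(dd^cw)^n=(dd^cw_i)^n\geq(dd^cv_i)^n$ on $E_i$.  So $\sum\capa(E_i,\Omega)\leq(4m/\lambda^2)^n\capa(\bigcup E_i,\Omega)$.
\end{proof}

For $g\in\Pc(D)$, let $\hat g(\gamma)$ be the minimum and $\bar g(\gamma)$ the mean of $g$ on $\gamma U$.  Parabolicity enters only through the following Harnack inequality.

\begin{lemma}\label{harnack}
Suppose $Y$ is parabolic.  Let $S\subset\Gamma$ be finite and $\epsilon>0$.  If $D$ is large enough, then for all $g\in\Pc(D)$, $\gamma\in\Gamma$, and $s\in S$,
$$\hat g(\gamma s)\geq(1-\epsilon)\hat g(\gamma),\qquad \bar g(\gamma)\leq(1+\epsilon)\hat g(\gamma).$$
\end{lemma}

\begin{proof}
By invariance we may take $\gamma=1$.  If $\hat g(1)=0$, then $g=0$ on $U$ by the maximum principle, so we may assume that $\hat g(1)=1$.  Take a sequence of such functions $g_k$ on sets $D_k$ exhausting $Y$.  A subsequence of $(-g_k)$ converges in $L^1_{\mathrm{loc}}$ to a nonpositive plurisubharmonic function on $Y$ (\cite{Hormander}, Th.\ 3.2.12).  This is a constant $-a$, and $a\geq1$ since $g_k\geq1$ on $U$.  By Hartogs' lemma (\cite{Hormander}, Th.\ 3.2.13), $\liminf\hat g_k(s)\geq a$ for every $s\in\Gamma$.  Taking $s=1$ gives $a=1$.  So both inequalities hold far along the subsequence.
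\end{proof}

\section{The Hirsch length is at most twice the dimension}

\noindent
This section is devoted to the proof of the following theorem.

\begin{theorem}\label{bound}
A finitely generated nilpotent group that occurs in dimension $n$ has Hirsch length at most $2n$.
\end{theorem}

The class of groups that occur in dimension $n$ is closed under taking subgroups, since covering spaces of Stein manifolds are Stein, and quotients, since holomorphic images of parabolic manifolds are parabolic.  So let $Y\to X$ be as in Sec.\ 2, with $Y$ parabolic and $\Gamma$ finitely generated, nilpotent, and torsion-free, of Hirsch length $h\geq1$.  From now on, $C$ denotes various constants that depend only on $n$, $h$, and any parameters shown as subscripts.

\subsection*{Bodies in nilpotent Lie algebras}
Let $\g$ be a real Lie algebra of dimension $h$ with a complete flag $\g=\g_1\supset\dots\supset\g_{h+1}=0$ such that $[\g,\g_i]\subset\g_{i+1}$.  We view $\g$ as a group by means of the Baker--Campbell--Hausdorff formula.  Lebesgue measure, denoted $|\cdot|$, is a bi-invariant Haar measure.  A {\it body} is a compact convex neighbourhood $P=-P$ of $0$ with $[P,P]\subset P$.  The {\it hull} of a compact symmetric neighbourhood of $0$ is the smallest body containing it, namely the convex hull of the iterated brackets of its elements.

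If $P$ is a body and $s>0$, then $(sP)(sP)\subset C_sP$, and $(sP)(sP)\subset CsP$ if $s\leq1$.  By comparing volumes, we see that $sP$ is covered by $C_{s,t}$ left translates of $tP$.  If $Q$ and $R$ are bodies with $[R,Q]\subset Q$, then
\begin{equation}\label{normal}
Q+R\subset(CQ)R\qquad\text{and}\qquad x(sQ)x^{-1}\subset 3sQ\quad\text{for }x\in R.
\end{equation}
The first inclusion is seen by expanding $(q+r)r^{-1}$, and the second holds because conjugation by $x$ is $\exp(\operatorname{ad}x)$.

Fix linear forms $\xi_i$ on $\g_i$ with kernel $\g_{i+1}$, and let $\ell_i(P)$ be the maximum of $\xi_i$ on $P\cap\g_i$.  Vectors $e_i\in P\cap\g_i$ at which the maxima are attained form an {\it adapted basis} for $P$.  By subtracting multiples of $e_1,e_2,\dots$ in turn, we see that in this basis $P$ lies in the cube $[-2^h,2^h]^h$.  In particular, $|P|$ is comparable to $\prod\ell_i(P)$.  If $P\subset R$ are bodies and $r_l=\ell_l(R)/\ell_l(P)$, then
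\begin{equation}\label{layers}
R\cap\g_i\subset\Big(\prod_{l\geq i}3r_l\Big)P.
\end{equation}
This follows by downward induction on $i$: an element of $R\cap\g_i$ is of the form $te_i+x$ with $|t|\leq r_i$ and $x\in(1+r_i)R\cap\g_{i+1}$.

Let $L>1$ be a large number, depending only on $n$ and $h$, to be determined in the proof of Lemma \ref{visible}.  Put $\epsilon=1/\log(2^hL)$ and choose positive numbers $\alpha_i$ with
\begin{equation}\label{weights}
\sum_{i<l}\alpha_i\leq\epsilon\alpha_l\quad\text{for all }l,\qquad \alpha:=\sum_{i=1}^h\alpha_i<1.
\end{equation}
The {\it weight} of a set $P$ as above is $w(P)=\prod\ell_i(P)^{\alpha_i}$.  It is important that the constants $C$ do not depend on $L$ or on the $\alpha_i$.

\subsection*{The limit group}
By Malcev's theorem, $\Gamma$ is a cocompact lattice in a Lie algebra $\n$ of the above kind (\cite{Raghunathan}, Ch.\ II).  Let $\Delta$ be a bounded Borel fundamental domain, so $\n$ is the disjoint union of the sets $\gamma\Delta$.  Let $E_k$ be the hull of the ball of radius $k$ in $\n$.  Choose $D_k$ so that Lemma \ref{harnack} holds with error $1/k$ for the finite set $\Gamma\cap\Delta E_k$, and let $\capa_k$ be the capacity in $D_k$.

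Let $k$ be large and $P\supset E_k$ be a body.  Then $P/C\subset(\Gamma\cap P)\Delta$, so $\#(\Gamma\cap P)\geq|P|/(C|\Delta|)$.  By Lemma \ref{capacity}(a) and since $\alpha_i<1$, the ratio
$$\capa_k(\Gamma\cap P)/w(P)$$
has a positive infimum over all such $P$.  Choose $P_k\supset E_k$ for which the ratio is at most twice the infimum.

Identify $\n$ with $\R^h$ using an adapted basis for $P_k$, and rescale the forms $\xi_i$ to be the coordinate functions, so $w(P_k)=1$.  The bracket $[\ ,\ ]_k$ and the position of $\Gamma$ in $\R^h$ now depend on $k$, and the structure constants are bounded.  After passing to a subsequence, the brackets converge to that of a Lie algebra $\g$, and $P_k$ converges to a body $P$ in $\g$ with $w(P)\geq1$.  Since $P_k\supset E_k$, the set $\Delta$ shrinks to a point.  So $\Gamma$ becomes dense, and its counting measure, suitably normalised, tends to Lebesgue measure.

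Limits over $k$ are henceforth taken along a fixed free ultrafilter.  For $O\subset\g$ compact, put
$$c(O)=\lim\frac{\capa_k(\Gamma\cap O)}{\capa_k(\Gamma\cap P_k)}.$$
Then $c$ is monotone and subadditive, and $c(P/2)\leq1$.  Approximating $x\in\g$ by elements of $\Gamma$, we see that $c(xO)\leq c(O')$ whenever $O$ lies in the interior of $O'$.  Hence, by covering,
\begin{equation}\label{doubling}
c(x(sQ))\leq C_{s,t}\,c(x'(tQ))
\end{equation}
for every body $Q$ and all $x,x'\in\g$.  In particular, $c(sP)\leq C_s$.

\begin{lemma}\label{lower}
If $Q$ is a body in $\g$ with $[P,Q]\subset Q$, then $c(Q)\geq w(Q)/C$.
\end{lemma}

\begin{proof}
For large $k$, both $[P_k,Q]_k$ and $[Q,Q]_k$ lie in $2Q$.  Let $Q_k$ be the hull of $Q\cup E_k$ with respect to $[\ ,\ ]_k$.  Since $E_k\subset P_k$ is a body, $Q_k\subset2^hQ+E_k$, and as in (\ref{normal}), $Q_k\subset(CQ)E_k$.  Since $\Delta$ is small, each element of $\Gamma\cap Q_k$ is the product of an element of $A=\Gamma\cap2CQ$ and an element of $\Gamma\cap\Delta E_k$.  By the choice of $D_k$, we have $g_A>\frac12$ on $(\Gamma\cap Q_k)U$, so $\capa_k(\Gamma\cap Q_k)\leq4^{n+1}\capa_k(A)$ by Lemma \ref{capacity}(c).  By the choice of $P_k$,
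$$\capa_k(\Gamma\cap Q_k)/\capa_k(\Gamma\cap P_k)\geq w(Q_k)/2\geq w(Q)/2.$$
Pass to the limit and use (\ref{doubling}).
\end{proof}

Let $\F$ be the set of continuous functions $f:\g\to[0,1]$ for which there are $g_k\in\Pc(D_k)$, $g_k\leq1$, such that the mean of $|g_k-f(\gamma)|$ on $\gamma U$ tends to $0$, uniformly for $\gamma\in\Gamma$ in any bounded subset of $\R^h$.  By Lemma \ref{harnack}, it is equivalent to require that $\bar g_k(\gamma)-f(\gamma)$, or $\hat g_k(\gamma)-f(\gamma)$, tend to $0$ in this way.  The set $\F$ is closed under left translations and under the operation $\min\{1,f_1+\dots+f_m\}$.

Given any $g_k\in\Pc(D_k)$ with $g_k\leq1$, the step functions equal to $\bar g_k(\gamma)$ on $\gamma\Delta$ have a weak-$*$ limit $F\in L^\infty(\g)$.  Let $\phi$ be a {\it bump}, that is, a smooth compactly supported probability density.  Then the smooth function
$$\phi*F(x)=\int\phi(z)F(z^{-1}x)\,dz=\int\phi(xz^{-1})F(z)\,dz$$
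lies in $\F$.  Indeed, the cell means of the convex combinations of the translates $g_k\circ\gamma^{-1}$ with coefficients proportional to $\phi(\gamma)$ converge to it locally uniformly.  In particular, $\phi*\F\subset\F$.  For a body $Q$, let $F_Q$ be the limit $F$ obtained from $g_k=g_{\Gamma\cap Q}$.  We record three properties.
\begin{enumerate}
\item[(F1)] $F_Q=1$ almost everywhere on $Q$.  If $f\in\F$ and $f\geq t$ on $x(2Q)$, then $f(xz)\geq tF_Q(z)$ for almost all $z$.
\item[(F2)] If $\phi*F_Q\geq t>0$ on a compact set $O$, then $c(O)\leq Ct^{-n-1}c(Q)$.
\item[(F3)] Let $f\in\F^m$ and $0<\lambda\leq 1$, let $a_1,\dots,a_N\in[0,1]^m$ have mutual distances at least $3\lambda$, and let $O_i\subset\{|f-a_i|<\lambda\}$ be compact.  Then $\sum c(O_i)\leq C(m/\lambda^2)^nc(\bigcup O_i)$.
\end{enumerate}
Property (F1) follows from the minimality of $g_{\Gamma\cap Q}$, and (F2) from Lemma \ref{capacity}(c).  For (F3), let $\Phi_k$ represent $f$.  For $k$ in a set of the ultrafilter, $|\Phi_k-a_i|<\lambda$ on a compact subset of $(\Gamma\cap O_i)U$ that contains half the measure of each of its cells.  Now apply Lemma \ref{capacity}(b) and (d).

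\subsection*{Every direction is visible in the limit}
The next lemma says that a lower bound on a body of substantial weight spreads to a definite part of $P$, however small the volume of the body may be.

\begin{lemma}\label{spread}
For every $t\in(0,1]$, there are $t',\theta\in(0,1]$, depending only on $t$, $n$, and $h$, with the following property.  Let $Q\subset P$ be a body with $[P,Q]\subset Q$ and $w(Q)\geq3^{-h-1}$.  Then there is a compact set $S\subset P$ with $|S|\geq\theta|P|$ such that
$$\min_{xs(t'Q)}f\ \geq\ \theta\min_{x(tQ)}f\qquad\text{for all }f\in\F,\ x\in\g,\ s\in S.$$
\end{lemma}

\begin{proof}
Choose $a=t/C$ with $(aQ)(2aQ)\subset tQ$.  Using (\ref{normal}), choose $t'=a/C$ such that $(t'Q)(t'Q)\subset aQ$, and $(t'Q)z'\subset(aQ)z$ whenever $z,z'\in s(t'Q)$ and $s\in P$.  Let $F=F_{aQ}$ and $\psi=\phi*F$, where $\phi\leq2/|t'Q|$ is a bump supported in $t'Q$.  Then $\psi\in\F$ and $\psi=1$ on $t'Q$.

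Suppose $f\geq b$ on $x(tQ)$.  Apply (F1) at $xq$ for each $q\in aQ$ and average over $q$.  This gives the first inequality below for almost all $z$, and hence by continuity for all $z$.  For $z,z'\in s(t'Q)$, $s\in P$, we get
$$f(xz)\geq\frac b{|aQ|}\int_{(aQ)z}F\geq\frac b{|aQ|}\int_{(t'Q)z'}F\geq b\,\psi(z')/C.$$
It therefore suffices to show that for a suitable integer $m$, depending only on $t$, $n$, and $h$, the set
$$S=\big\{s\in P:\max_{s(t'Q)}\psi\geq2^{-m}/(4m)\big\}$$
has measure at least $|P|/C_m$.

Suppose it does not.  Choose $2^m$ points $x_I$, indexed by the subsets $I$ of $\{1,\dots,m\}$, independently and uniformly in $P/C$.  With positive probability, $x_I^{-1}x_J\in P\setminus S$ whenever $I\neq J$.  For such a choice, define $f\in\F^m$ by
$$f_j(z)=\min\Big\{1,\sum_{I\ni j}\psi(x_I^{-1}z)\Big\}.$$
On $x_J(t'Q)$, we have $f_j=1$ if $j\in J$, and $f_j\leq1/(4m)$ otherwise.  So there, $f$ is within distance $\frac14$ of the characteristic vector of $J$.  By Lemma \ref{lower}, (\ref{doubling}), and (F3) with $\lambda=\frac13$,
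$$2^m/C_t\leq\sum_Jc(x_J(t'Q))\leq Cm^nc(CP)\leq Cm^n.$$
This is false for large $m$.
\end{proof}

We also need a uniform version of the fact that $P$ and a vector $y$ generate a definite part of their hull in a bounded number of steps.

\begin{lemma}\label{generate}
Let $y\in\g$ and let $R$ be the hull of $P\cup\{\pm y\}$.  If $S_1,\dots,S_h\subset P$ are compact and $|S_j|\geq\theta|P|>0$, then the set of products
$$s_1(\tau_1y)s_2(\tau_2y)\cdots s_h(\tau_hy),\qquad s_j\in S_j,\quad\tau_j\in[-1,1],$$
has measure at least $|R|/C_\theta$.
\end{lemma}

\begin{proof}
Use coordinates given by an adapted basis for $R$.  Let $e_1,\dots,e_h$ be an adapted basis for $P$, and write $s_j=\sum t_{ji}e_i$ with $|t_{ji}|\leq2^h$.  The product is a polynomial map $\Pi$ of the variables $t_{ji},\tau_j$, which range over a fixed box.  The set in question is $\Pi(\Sigma)$, where $|\Sigma|\geq1/C_\theta$.  The map $\Pi$ depends continuously on the structure constants and on the vectors $e_i$ and $y$, all of which are bounded.

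If the lemma fails, there is a sequence of such data, which we may take to be convergent, with $|\Pi_\nu(\Sigma_\nu)|\to0$.  The convex hull of the iterated brackets of the vectors $\pm e_i,\pm y$ contains $R/C$, and hence a fixed ball.  So the limit vectors generate the limit Lie algebra.  It follows that there are $v_1,\dots,v_h$ among them such that $(t_1,\dots,t_h)\mapsto(t_1v_1)\cdots(t_hv_h)$ has rank $h$ somewhere: the rank can be raised one factor at a time, because the generators, viewed as left-invariant vector fields, cannot all be tangent to a submanifold of positive codimension.

Thus the limit map $\Pi$ is a submersion off a null set.  Cover all of the box but a set of measure less than $\frac12\inf|\Sigma_\nu|$ by finitely many closed cubes, near each of which $\Pi$ and some of the variables form a coordinate system.  The same holds for $\Pi_\nu$ for large $\nu$, with uniform bounds.  One of the cubes meets $\Sigma_\nu$ in a set of measure bounded away from zero.  So by Fubini's theorem, $|\Pi_\nu(\Sigma_\nu)|$ is bounded away from zero, which is absurd.
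\end{proof}

\begin{lemma}\label{visible}
If $L$ is large enough, the differentials at $0$ of the smooth functions in $\F$ have no common kernel.
\end{lemma}

\begin{proof}
Suppose they all annihilate $y\neq0$.  Since $\F$ is closed under left translation and convolution, $f(x(\tau y))=f(x)$ for all $f\in\F$, $x\in\g$, and $\tau\in\R$.

Let $R_M$ be the hull of $P\cup\{\pm My\}$.  It equals $P$ for small $M$, its weight tends to infinity with $M$, and $R_{2M}\subset2^hR_M$.  So after rescaling $y$, we may assume that $R=R_1$ satisfies
$$L\leq w(R)/w(P)=\prod r_l^{\alpha_l}\leq2^hL,$$
where $r_l=\ell_l(R)/\ell_l(P)\geq1$.  By Lemma \ref{lower}, $c(R)\geq L/C$.  We shall show that $c(R)\leq C$, which is a contradiction for large $L$.

Let $Q$ be the set of $v\in P$ such that $[x_1,[x_2,\dots,[x_j,v]\dots]]\in P$ for all $j\geq1$ and $x_1,\dots,x_j\in R$.  Then $Q$ is a body with $[R,Q]\subset Q$.  For $v\in P\cap\g_i$, these brackets lie in $R\cap\g_{i+1}$.  So by (\ref{layers}), $\ell_i(Q)\geq\ell_i(P)/\prod_{l>i}3r_l$.  The loss in each layer is thus controlled by the gain in the deeper layers, and (\ref{weights}) gives
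$$w(Q)\geq3^{-h}\prod_l r_l^{-\epsilon\alpha_l}\geq3^{-h}(2^hL)^{-\epsilon}\geq3^{-h-1}.$$
Hence Lemma \ref{spread} applies to $Q$.

Let $f=\phi*F_P$, where $\phi$ is a bump supported in $t_0P$ and $t_0=1/C$ is so small that $f=1$ on $t_0P\supset t_0Q$.  Suppose $f\geq b$ on $x(tQ)$.  Then $f\geq\theta b$ on $xs(t'Q)$ for all $s$ in the set $S$ of Lemma \ref{spread}.  For $|\tau|\leq1$, we have $(\tau y)(\frac13t'Q)\subset(t'Q)(\tau y)$ by (\ref{normal}).  Since $f$ is invariant under right translation by $\tau y$, it follows that $f\geq\theta b$ on $xs(\tau y)(\frac13t'Q)$.  We start at the identity with $t=t_0$ and repeat this step $h$ times.  By Lemma \ref{generate}, $f\geq1/C$ on a compact set $E\subset CR$ with $|E|\geq|R|/C$.

Let $\phi'$ be a bump with $\phi'\geq1/(C|R|)$ on $RE^{-1}\subset CR$.  For $x\in R$,
$$(\phi'*\phi)*F_P(x)\geq\int_{xE^{-1}}\phi'(z)f(z^{-1}x)\,dz\geq1/C.$$
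By (F2), $c(R)\leq Cc(P)\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
By Lemma \ref{visible}, some smooth $f\in\F^h$ is a diffeomorphism near $0$.  So there is $\delta>0$ such that for all small $\lambda$, there are at least $\delta\lambda^{-h}$ points $x_i\in P$ whose images $a_i=f(x_i)$ have mutual distances at least $3\lambda$, with $|f-a_i|<\lambda$ on $x_i(\delta\lambda P)$.  By Lemma \ref{lower} and (\ref{doubling}), applied to the body $\delta\lambda P$, each of these sets has capacity $c$ at least $(\delta\lambda)^\alpha/C$.  By (F3),
$$\delta\lambda^{-h}(\delta\lambda)^\alpha\leq C\lambda^{-2n}.$$
Letting $\lambda\to0$, we get $h\leq2n+\alpha<2n+1$.
\end{proof}

\section{The bound is attained by every nilpotent group}

\noindent
We construct parabolic coverings as iterated fibrations by curves, each of which accounts for two infinite cyclic factors of the group.  The fibres should be parabolic Riemann surfaces with an action of $\Z^2$ and with unipotent monodromy.  Families of lattices in $\C$ will not do, since their period maps are constant on a parabolic base.  Instead we use limits of curves that are algebraic over elliptic curves whose moduli tend to infinity.  The series below is a version of the Weil--Brezin transform, and the algebraic structures on $\C^2/\Z^2$ are those of Serre's well-known example.

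Recall that a connected Riemann surface is parabolic if and only if for each compact subset $K$, there are smooth compactly supported functions equal to 1 near $K$ with arbitrarily small Dirichlet integral.  Also, the complement of a closed pluripolar set in a parabolic manifold is connected and parabolic.

\begin{lemma}\label{curves}
There is an entire function $F$ on $\C^3$ with
\begin{gather*}
F(\tau,u+1,v)=F(\tau+1,u-v,v)=F(\tau,u,v),\\
F(\tau,u,v+1)=e^{-2\pi i(\tau(2v+1)+2u)}F(\tau,u,v),
\end{gather*}
such that the smooth curve $C_\tau=\{(u,v):F(\tau,u,v)=0\neq\partial_uF(\tau,u,v)\}$ is nonempty for $\tau$ outside a closed countable set, and is connected and parabolic for almost all $\tau$.
\end{lemma}

\begin{proof}
Let $\Sc$ be the Fr\'echet space of entire functions $\psi$ on $\C$ for which the norms
$$\|\psi\|_m=\sup_{|\operatorname{Im}z|\leq m}|\psi(z)|\,e^{2\pi m|z|^2},\qquad m\geq1,$$
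are finite.  The formula
$$F_\psi(\tau,u,v)=\sum_{k\in\Z}\psi(v+k)\,e^{2\pi i(\tau(k^2+2kv)+2ku)}$$
defines a continuous linear map from $\Sc$ to the space of entire functions satisfying the functional equations.  We show that $F=F_\psi$ has the required properties for $\psi$ in a residual set.

The functions $e^{-z^4}\sin\pi(z-v)/(z-v-k)$, $k=0,1$, show that at each point, the evaluation map $\psi\mapsto(F_\psi,\partial_uF_\psi)\in\C^2$ is surjective.  By Sard's theorem, for $\psi$ in a residual set, $\{F=\partial_uF=0\}$ is a smooth curve in $\C^3$.  For each $\tau$, the function $F(\tau,\cdot,\cdot)$ has zeros, since a logarithm of it would change by a constant under $u\mapsto u+1$ and by $-4\pi iu$ plus a function of $v$ under $v\mapsto v+1$, and the two translations commute.  So if $C_\tau$ is empty, then $\{\tau\}\times\C^2$ contains a component of that curve.  Such $\tau$ form a countable set, which is clearly closed.

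Say that $F$ is {\it $j$-good} at $\tau$ if the compact set
$$K=\{(u,v)\in C_\tau:|u|,|v|\leq j,\ |\partial_uF|\geq1/j\}$$
is empty, or lies in one component of $C_\tau$ and some compactly supported smooth function on $C_\tau$, equal to 1 near $K$, has Dirichlet integral less than $1/j$.  By the implicit function theorem, this property persists under small locally uniform perturbations of $F(\tau,\cdot,\cdot)$.  So the set $O_j$ of $\psi\in\Sc$ such that $F_\psi$ is $j$-good at all $\tau$ in the disc $|\tau|\leq j$ outside a set of area less than $2^{-j}$ is open.  If $\psi\in\bigcap O_j$, then at almost every $\tau$, $F_\psi$ is $j$-good for all large $j$, so $C_\tau$ is connected and parabolic if it is nonempty.  It remains to show that $O_j$ is dense.

Take $\psi_0\in\Sc$, $m\geq1$, and $T>\max\{m,j\}$.  The function $\psi_0(z)e^{2\pi Tz^2}$ lies in $\Sc$, so its Fourier transform decays faster than any exponential.  By Fourier inversion, $\psi_0$ is a $\|\cdot\|_m$-limit of linear combinations of the functions $e^{i\xi z-2\pi Tz^2}$, $\xi\in\R$.  By Taylor expansion, it is also a $\|\cdot\|_m$-limit of functions $\psi=p(z)e^{-2\pi Tz^2}$, where $p$ is a polynomial.  For such $\psi$, the series $F_\psi$, which we denote by $F_p$, converges when $\operatorname{Im}\tau>-T$.  Fix such a $\tau$ and put $\sigma=\tau+iT$ and $\zeta=u+\sigma v$.  Then
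$$F_p=e^{-2\pi Tv^2}\sum_{k\in\Z}p(v+k)\,e^{2\pi i(\sigma k^2+2k\zeta)}.$$
The map $\zeta$ makes $V=\C^2/\Z^2$ an affine line bundle over the elliptic curve $B=\C/(\Z+\sigma\Z)$, with $v$ an affine coordinate on the fibres.  Thus $V$ is a smooth quasi-projective surface, and the quotients $F_p/F_1$ are rational functions on it.  The theta function $\vartheta(\zeta)=\sum e^{2\pi i(\sigma k^2+2k\zeta)}$ has simple zeros, so $F_1$ and $F_z$ have no common zeros.  The functions
$$\frac{F_z}{F_1}=v+\frac{(\log\vartheta)'}{4\pi i},\qquad\frac{F_{z^2}}{F_1}-\Big(\frac{F_z}{F_1}\Big)^2=\frac{(\log\vartheta)''}{(4\pi i)^2}$$
are algebraically independent.  So for $d\geq2$, the $F_p$ with $\deg p\leq d$ define a morphism from $V$ to a projective space with two-dimensional image.

By Bertini's theorems (see \cite{Lazarsfeld}, Th.\ 3.3.1), for almost all such $p$, the curve $F_p=0$ is smooth and connected in $\C^2/\Lambda$ for every subgroup $\Lambda\subset\Z^2$ of finite index.  Every proper subgroup of $\Z^2$ lies in a proper subgroup of finite index, so the curve is also connected in $\C^2$.  The covering $\C^2\to V$ is pulled back from $B$, so this curve is the complement of a discrete set in a $\Z^2$-covering of a compact Riemann surface, and is therefore parabolic.  Now $C_\tau$ is either empty or the complement of a discrete subset of it, so $F_p$ is $j$-good at $\tau$.

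By Fubini's theorem, after a small change of $p$, $F_p$ is $j$-good at almost all $\tau$ with $|\tau|\leq j$.  Finally, $\psi_\eta=\psi e^{-\eta z^4}$ lies in $\Sc$ for $\eta>0$.  As $\eta\to0$, we have $\|\psi_\eta-\psi\|_m\to0$, and $F_{\psi_\eta}\to F_p$ locally uniformly where $\operatorname{Im}\tau>-T$.  So $\psi_\eta\in O_j$ for small $\eta$.
\end{proof}

\begin{theorem}\label{existence}
Every finitely generated nilpotent group of Hirsch length at most $2n$ occurs in dimension $n$.
\end{theorem}

\begin{proof}
First let the group $\Gamma$ be torsion-free.  Multiplying it by a free abelian group, we may assume that its Hirsch length is $2n$.  If $n=1$, then $\Gamma=\Z^2$, and we take the complement of a lattice in $\C$.

Let $n\geq2$.  Since $\Gamma$ has a central series with infinite cyclic factors, it has a normal subgroup $A\cong\Z^2$ with a basis $z,a$, such that $\Gamma'=\Gamma/A$ is torsion-free, $z$ is central, and $\gamma a\gamma^{-1}=az^{-\chi(\gamma)}$ for a homomorphism $\chi:\Gamma\to\Gamma'\to\Z$.  By induction, there is a $\Gamma'$-covering $Y'\to X'$ with $Y'$ parabolic and $X'$ Stein of dimension $n-1$.

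The obstruction to lifting $\pi_1(X')\to\Gamma'$ to the central extension $\Gamma/\langle z\rangle$ is a class in $H^2(X',\Z)$.  It is the Chern class of a holomorphic line bundle, so it vanishes off the zero set of a nontrivial section.  Removing this hypersurface leaves $X'$ Stein and $Y'$ parabolic.  Repeating the argument for the central extension $\Gamma$ of $\Gamma/\langle z\rangle$, we may assume that there is a lifting $s:G\to\Gamma$, where $G=\pi_1(X')$.  Since $X'$ is Stein, there is a nonconstant holomorphic function $t$ on $Y'$ with $t\circ\gamma=t+\chi(\gamma)$ for all $\gamma\in\Gamma'$.

Let $\widetilde X'$ be the universal covering space of $X'$, and pull $t$ back to it.  The group $A\rtimes G$, formed using $s$, acts freely and properly discontinuously on $\widetilde X'\times\C^2$.  Namely, $z$ and $a$ add 1 to $u$ and $v$, respectively, and $g\in G$ acts by
$$(y,u,v)\mapsto(gy,\ u-\chi(s(g))v,\ v).$$
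The quotient is a principal $\C^*$-bundle over $X'\times\C^*$, so it is Stein.  With $F$ as in Lemma \ref{curves}, the $n$-dimensional manifold
$$\widetilde Y=\{(y,u,v):(u,v)\in C_{t(y)}\}$$
is invariant.  Its quotient $X$ is obtained from a closed hypersurface in a Stein manifold by removing the zero set of a section of a line bundle, so $X$ is Stein.  Let $Y$ be the quotient of $\widetilde Y$ by the kernel of the epimorphism $A\rtimes G\to\Gamma$, $(b,g)\mapsto bs(g)$.  Then $Y\to X$ is a $\Gamma$-covering.  The kernel projects isomorphically onto $\pi_1(Y')$, so there is a submersion $Y\to Y'$ whose fibre over $y$ is isomorphic to $C_{t(y)}$.  Its image $W$ is the complement of a closed pluripolar set, so $W$ is parabolic.

Let $\varphi$ be a bounded plurisubharmonic function on $Y$.  It is constant on almost every fibre.  Its pullbacks by any two local holomorphic sections over the same open set are therefore equal almost everywhere, and hence everywhere.  So $\varphi$ descends to a plurisubharmonic function on $W$ and is constant.  This shows that $Y$ is connected and parabolic.

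An arbitrary finitely generated nilpotent group is residually finite and has finite torsion subgroup.  So it embeds in $\Gamma\times H$, where $\Gamma$ is its quotient by the torsion subgroup and $H$ is finite.  Take $Y\to X$ for $\Gamma$ as above and a holomorphic function $f:X\to\C$ with a section over some disc.  Take a connected $H$-covering of the complement in $\C$ of a finite subset $\Sigma$ of the disc.  Remove the preimage of $\Sigma$ from $X$ and $Y$, and pull the $H$-covering back to $Y$.  The result is connected because of the section, and it is a $(\Gamma\times H)$-covering of a Stein manifold.  It is parabolic: the fibrewise maximum of a bounded plurisubharmonic function on it is constant on $Y$, so the function attains its maximum.
\end{proof}

\section{Generalisations}

\noindent
The lemmas of Sec.\ 2 also restrict groups that are not nilpotent.  Suppose $\Gamma$ occurs in dimension $n$ and has a finite symmetric generating set $S$.  Let $B_r$ be the ball of radius $r$ in the word metric.  Given $\epsilon\in(0,1)$, choose $D$ as in Lemma \ref{harnack}.  Then $g_{\{1\}}\geq(1-\epsilon)^r$ on $B_rU$, so by Lemma \ref{capacity}(a) and (c),
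$$\kappa\,\#B_r\leq4^{n+1}(1-\epsilon)^{-(n+1)r}\capa(U).$$
Since $\epsilon$ is arbitrary, $\Gamma$ has subexponential growth.  A finitely generated group of subexponential growth is virtually nilpotent if it is elementary amenable, for example solvable \cite{Chou}, and hence by the Tits alternative also if it is linear \cite{Tits}.  Theorem \ref{bound} then applies to a nilpotent subgroup of finite index.

The same conclusions hold for coverings of a quasi-projective manifold, since we can remove a hypersurface to make it affine without affecting the parabolicity of the covering space.

In particular, not every finite polyhedron has the homotopy type of a Stein Oka manifold: a wedge of two circles does not.  A compact nilmanifold of real dimension $h$ has the homotopy type of its complexification, which is an iterated principal $\C^*$-bundle and thus a Stein Oka manifold of dimension $h$.  No Stein Oka manifold of dimension less than $h/2$ has the same fundamental group.  Theorem \ref{existence} shows that any improvement of this bound would have to use more about Oka manifolds than the parabolicity of their covering spaces.

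The following theorem collects our results.

\begin{theorem}
Let $\Gamma$ be a finitely generated group and $n\geq1$.
\begin{enumerate}
\item If $\Gamma$ is nilpotent, then it occurs in dimension $n$ if and only if its Hirsch length is at most $2n$.
\item If $\Gamma$ is linear or elementary amenable, then it has a subgroup of finite index that occurs in dimension $n$ if and only if it is virtually nilpotent of Hirsch length at most $2n$.
\item Let $X$ be a connected Oka manifold of dimension $n$ that is Stein or quasi-projective.  If $\Gamma$ is a quotient of a subgroup of $\pi_1(X)$, then $\Gamma$ is either virtually nilpotent of Hirsch length at most $2n$, or of intermediate growth.  In the latter case it is neither linear nor elementary amenable.
\end{enumerate}
\end{theorem}

In (3) we have used Gromov's theorem that groups of polynomial growth are virtually nilpotent \cite{Gromov81}.

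\end{document}
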